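\documentclass{amsproc}
\usepackage{amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Completeness of Lax representations for twisted reductions]{Twist matrices, and the completeness of\\ Lax representations for twisted reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ormerod, van der Kamp, Hietarinta and Quispel obtained Lax representations for twisted reductions of lattice equations by postulating a twist matrix. We give a formula for this matrix, valid for all equations of the Adler--Bobenko--Suris list. We then prove that, for the lattice modified and Schwarzian Korteweg-de Vries equations, the Lax representation accounts for every rational integral of the twisted $(s_1,s_2)$-reduction with $s_1+s_2\geq5$, taken modulo its elementary symmetries. If the step $q$ is a root of unity, the reduction is Liouville integrable and its field of integrals is generated by the coefficients of a single trace. For every other $q$ all integrals are constant. The lattice parameters need not be generic.
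\end{abstract}

\maketitle

\section{Introduction}
The Korteweg-de Vries equation has two familiar kinds of reduction. Its traveling waves satisfy an autonomous equation with polynomial integrals, while its scaling invariant solutions lead to the second Painlev\'e equation. Both inherit a Lax pair, but the pair is isospectral in the first case and isomonodromic in the second \cite{FN}. A Lax pair therefore does not by itself tell us which integrals a reduction has. This paper is about that question for lattice equations.

Consider a multilinear quad equation
\begin{equation}\label{Q}
Q(w_{l,m},w_{l+1,m},w_{l,m+1},w_{l+1,m+1};\alpha_l,\beta_m)=0
\end{equation}
that is consistent around the cube, such as a member of the ABS list \cite{ABS}. A \emph{twisted $(s_1,s_2)$-reduction}, with $s_1,s_2\geq1$, is the constraint
\begin{equation}\label{twist}
w_{l+s_1,m+s_2}=T(w_{l,m}),\qquad \alpha_{l+s_1}=\sigma(\alpha_l),\qquad \beta_{m+s_2}=\sigma(\beta_m).
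\end{equation}
Here $T$ is a M\"obius transformation, $\sigma$ is an invertible change of the lattice parameter, and together they leave \eqref{Q} invariant. These reductions were introduced by Ormerod, van der Kamp, Hietarinta and Quispel \cite{OKHQ}, extending the periodic reductions of \cite{PNC,OKQ}. Their main result is a method for finding Lax representations. It rests on the ansatz that $T$ acts on the linear problem through a \emph{twist matrix} that is free of the spectral parameter, and this matrix is computed example by example. In the autonomous case, the trace of the twisted monodromy matrix then gives integrals.

We first remove the ansatz, which takes only a short argument. Our principal aim is to show that no integral escapes the Lax representation. We do this for the two multiplicative equations studied in \cite{OKHQ}, the lattice modified Korteweg-de Vries equation
\begin{multline}\label{mKdV}
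\alpha_l(w_{l,m}w_{l+1,m}-w_{l,m+1}w_{l+1,m+1})\\
=\beta_m(w_{l,m}w_{l,m+1}-w_{l+1,m}w_{l+1,m+1}),
\end{multline}
and the lattice Schwarzian Korteweg-de Vries equation
\begin{multline}\label{SKdV}
\alpha_l(u_{l,m}-u_{l,m+1})(u_{l+1,m}-u_{l+1,m+1})\\
=\beta_m(u_{l,m}-u_{l+1,m})(u_{l,m+1}-u_{l+1,m+1}).
\end{multline}
The lattice parameters are nonzero, and we treat the following cases:
\begin{itemize}
\item[(a)] equation \eqref{mKdV}, with $T(w)=\lambda w$, $\sigma(\alpha)=p\alpha$, $q=p^2$, and $\alpha_l^2\neq\beta_m^2$ for all $l,m$;
\item[(b)] equation \eqref{SKdV}, with any M\"obius transformation $T\neq\mathrm{id}$, $\sigma(\alpha)=q\alpha$, and $\alpha_l\neq\beta_m$ for all $l,m$.
\end{itemize}
The inequalities only say that the equation does not factorize on any square. Put
\[
N=s_1+s_2,\qquad g=\lfloor (N-1)/2\rfloor .
\]
We divide out the elementary symmetries that commute with $T$ and, in case (b) with $N$ even, fix one elementary invariant. This leaves a birational system of dimension $2g$, the \emph{reduced system}, which is written out in \S\ref{sec:chain}.

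Initial values are given on a staircase $\mathcal S_0$, a path of right and up steps invariant under the shift $(s_1,s_2)$. Let $\mathcal S_n=\mathcal S_0+n(-1,1)$. Any rational function $F$ of the initial values can be rewritten as a rational function $F_n$ of the values on $\mathcal S_n$. We call $F$ an \emph{integral} if the degree $D_n(F)$ of $F_n$ is bounded for $n\geq0$. This wide definition includes ordinary rational integrals, invariants of an iterate of the map, and integrals whose coefficients depend on $n$ in any way at all. The normalization of the degree is fixed in \S\ref{sec:degree}.

\begin{theorem}\label{main}
Let $N\geq5$, and consider the reduced system in case (a) or (b).
\begin{enumerate}
\item[(i)] If $q$ is a root of unity of order $r\geq1$, the trace \eqref{trace} of the $r$-fold twisted monodromy matrix has $g$ algebraically independent coefficients $H_1,\dots,H_g$, which are in involution. The field of all integrals is $\C(H_1,\dots,H_g)$.
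\item[(ii)] If $q$ is not a root of unity, every integral is constant.
\item[(iii)] If $F$ is not an integral, then $D_n(F)=\Lambda N^2n^2/(s_1s_2)+O(n)$ for a positive integer $\Lambda$.
\end{enumerate}
\end{theorem}

The theorem fails for $N=4$, as we show in \S\ref{sec:general}.

Much is known about the existence of integrals for autonomous reductions. The staircase method produces them \cite{PNC,KQ}, and involutivity or Liouville integrability has been proved for several families \cite{TKQ,HKQT,HK}. For twisted polygons evolving by the cross-ratio equation, see \cite{AFIT} and, for the link with the dimer systems of \cite{GK}, see \cite{AGR}. Such results give lower bounds on the field of integrals, whereas the main content of Theorem \ref{main} is the upper bound. Quadratic degree growth for periodic reductions was derived in \cite{RT}, subject to a conjecture.

The closest results on non-autonomous systems are two-dimensional. Building on Sakai's theory \cite{Sakai}, Carstea and Takenawa \cite{CT} showed that a $q$-Painlev\'e surface carries a Halphen pencil of index $r$ precisely when $q$ has order $r$. Joshi and Roffelsen \cite{JR} obtained the corresponding integral of $q$-$\mathrm P_{I}$ as the trace of a product of $r$ Lax matrices, and \eqref{trace} is the same construction. Theorem \ref{main} establishes the dichotomy in every higher even dimension. Case (b) includes the twisted $(N-2,2)$-reductions that Ormerod and Rains \cite{OR} identified with $q$-Garnier systems.

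We proceed as follows. In \S\ref{sec:twist} we construct the twist matrix. In \S\ref{sec:chain} we bring cases (a) and (b) to a common form and obtain the $H_j$. In \S\ref{sec:degree} we compute degrees, and find that every integral is a ratio of Laurent polynomials satisfying local divisibility conditions. These conditions are solved on an open staircase in \S\ref{sec:open} and analysed on a periodic one in \S\ref{sec:periodic}. In \S\ref{sec:general} we finish the proof and draw a consequence for $H3$, $Q1$ and $Q2$.

\section{Symmetries and twist matrices}\label{sec:twist}
Let $\mathcal L(w,w';\alpha,\gamma)\in\mathrm{PGL}_2$ be the M\"obius map $v\mapsto v'$ defined by
\[
Q(w,w',v,v';\alpha,\gamma)=0 .
\]
Consistency around the cube says that, on a solution of \eqref{Q}, the product of these matrices along a lattice path depends only on the endpoints \cite{BS,Nij}. We allow any gauge $Z(w)$ that is independent of the spectral parameter $\gamma$, and put $\mathcal L^Z=Z(w')\mathcal LZ(w)^{-1}$.

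\begin{proposition}\label{prop:twist}
For every twist $(T,\sigma)$ the matrix $S(w)=Z(Tw)\,T\,Z(w)^{-1}$ satisfies
\begin{equation}\label{intertwine}
\mathcal L^Z(Tw,Tw';\sigma\alpha,\sigma\gamma)\,S(w)=S(w')\,\mathcal L^Z(w,w';\alpha,\gamma).
\end{equation}
Let $A(\gamma)$ be the product of the $\mathcal L^Z$ from a lattice point to its translate by $(s_1,s_2)$, and let $\mathcal A(\gamma)=S^{-1}A(\sigma\gamma)$. Let $B(\gamma)$ be the product from that point to a second one, and mark quantities based at the second point by a tilde. Then every solution of \eqref{Q}, \eqref{twist} satisfies
\begin{equation}\label{compat}
\tilde{\mathcal A}(\gamma)B(\sigma\gamma)=B(\gamma)\mathcal A(\gamma),
\end{equation}
which is the compatibility condition of $\Psi(\gamma)=\mathcal A(\gamma)\Psi(\sigma\gamma)$ and $\tilde\Psi(\gamma)=B(\gamma)\Psi(\gamma)$.
\end{proposition}

\begin{proof}
If $Q(w,w',v,v';\alpha,\gamma)=0$, then $Q(Tw,Tw',Tv,Tv';\sigma\alpha,\sigma\gamma)=0$. Hence $\mathcal L(Tw,Tw';\sigma\alpha,\sigma\gamma)T=T\mathcal L(w,w';\alpha,\gamma)$, which gives \eqref{intertwine}. Let $B'$ be the translate of $B$ by $(s_1,s_2)$. Path independence gives $\tilde A(\sigma\gamma)B(\sigma\gamma)=B'(\sigma\gamma)A(\sigma\gamma)$, and \eqref{intertwine} gives $B'(\sigma\gamma)=\tilde SB(\gamma)S^{-1}$. These two relations yield \eqref{compat}.
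\end{proof}

For example, take $Z(w):v\mapsto v-w$ and $T(w)=(aw+b)/(cw+d)$. Then
\[
S(w)=\begin{pmatrix}(ad-bc)/(cw+d)&0\\ c&cw+d\end{pmatrix},
\]
which is the matrix computed for \eqref{SKdV} in \cite{OKHQ}. The proposition covers all the point symmetries listed there. It also covers twists in which $T$ is not a symmetry on its own. Table \ref{table} gives examples, each checked by substitution in the normal forms of \cite{ABS}.

\begin{table}[ht]
\begin{tabular}{lll}\toprule
Equation & $T(w)$ & $\sigma(\alpha)$\\ \midrule
$H1$ & $cw+d$ & $c^2\alpha+h$\\
$H2$ & $cw+d$ & $c\alpha-2d$\\
$H3$ & $cw$ & $c^2\alpha$\\
$Q1$ & $cw+d$ & $c\alpha$\\
$Q2$ & $c^2w$ & $c\alpha$\\ \bottomrule
\end{tabular}
\caption{Twists that act on the lattice parameters. The parameter $\delta$ of $H3$ and $Q1$ is arbitrary.}\label{table}
\end{table}

\section{Reductions of the lattice modified and Schwarzian Korteweg-de Vries equations}\label{sec:chain}
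A \emph{chain} consists of variables $w_i$ and nonzero constants $a_i$, $i\in\Z$, with
\[
w_{i+N}=\lambda_iw_i,\qquad a_{i+N}=pa_i,
\]
where $\lambda_{i+2}=\lambda_i\neq0$, and $\lambda_0=\lambda_1$ if $N$ is odd. We write $q=p^2$ and $\tau=p\lambda_0\lambda_1$. If $a_i^2\neq a_{i+1}^2$, the \emph{flip} at $i$ exchanges $a_i$ with $a_{i+1}$ and replaces $w_i$ by
\begin{equation}\label{flip}
w_i'=w_i\,\frac{a_iw_{i-1}+a_{i+1}w_{i+1}}{a_{i+1}w_{i-1}+a_iw_{i+1}},
\end{equation}
and does the same at all indices congruent to $i$ modulo $N$.

Flips commute with a common rescaling of the $w_i$ and, for even $N$, with separate rescalings of the even and odd variables. The invariants of these rescalings are generated by the $N$-periodic variables $y_i=w_{i+1}/w_{i-1}$. For odd $N$ the product of the $y_i$ over a period is fixed, and for even $N$ the products over each parity class are fixed. Thus $y$ lies on a torus of dimension $2g$, which is the phase space of the reduced system.

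In case (a), let $w_i$ be the values along a staircase and $a_i$ the parameter of the edge from $i-1$ to $i$. This is a chain with $\lambda_i=\lambda$, and \eqref{flip} is \eqref{mKdV}. One passes from $\mathcal S_n$ to $\mathcal S_{n+1}$ by $N$ flips, one for each square between them in a period.

In case (b), conjugate $T$ to $u\mapsto\tau u$ or to $u\mapsto u+1$, and in the second case put $\tau=1$. Write the edge parameters as $a_i^2$, with $a_{i+N}=pa_i$ and $p^2=q$, and make the standard Miura substitution \cite{NC}
\begin{equation}\label{miura}
u_i-u_{i-1}=a_iw_{i-1}w_i .
\end{equation}
This gives a chain with $p\lambda_0\lambda_1=\tau$. The flip preserves $u_{i+1}-u_{i-1}$, and the four differences around the square satisfy \eqref{SKdV}. The variables
\[
y_i=\frac{a_i(u_{i+1}-u_i)}{a_{i+1}(u_i-u_{i-1})}
\]
determine $u$ up to a scaling or a translation, respectively. For even $N$, the invariant that we fix is $\lambda_0=y_1y_3\cdots y_{N-1}$. It is therefore enough to study chains, and we assume $N\geq5$ from now on.

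Put $\zeta=x^2$ and
\[
b_i^\pm=a_iw_{i-1}^{\pm1}+a_{i+1}w_{i+1}^{\pm1},\qquad X_i^\pm=w_i^{\pm1}b_i^\pm .
\]
We use the Lax matrices
\[
L_i(x)=\begin{pmatrix}1&xa_iw_{i-1}w_i\\ xa_i/(w_{i-1}w_i)&1\end{pmatrix},\qquad
M_{i,j}=L_{i+1}\cdots L_j=\begin{pmatrix}E_{i,j}&xU_{i,j}\\ xV_{i,j}&\tilde E_{i,j}\end{pmatrix},
\]
where $E,\tilde E,U,V$ are polynomials in $\zeta$. The product
\begin{equation}\label{pair}
L_iL_{i+1}=\begin{pmatrix}1+\zeta a_ia_{i+1}/y_i&xX_i^+\\ xX_i^-&1+\zeta a_ia_{i+1}y_i\end{pmatrix}
\end{equation}
is unchanged by the flip at $i$. The twist matrix is $S=\diag(\lambda_0\lambda_1,1)$, in the sense that $L_{i+N}(x)=SL_i(px)S^{-1}$. The polynomial $V^{[i]}=V_{i+1,i+N-1}$ has degree $g-1$, and
\begin{equation}\label{period}
X_{i+N}^+=\tau X_i^+,\qquad V^{[i+N]}(\zeta)=q\tau^{-1}V^{[i]}(q\zeta).
\end{equation}

Suppose that $q$ has order $r$. Then $p^r=\pm1$, so $L_{i+rN}(x)$ is the conjugate of $L_i(x)$ by $\diag(\tau^r,1)$. It follows that
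\begin{equation}\label{trace}
P(x)=\Tr\big(M_{i,i+rN}(x)\diag(\tau^r,1)\big)
\end{equation}
does not depend on $i$. By \eqref{pair} it is preserved by flips, and it is a function of $y$ because rescalings conjugate the $L_i$ by a common diagonal matrix. It is even in $x$, and replacing $i$ by $i+N$ gives $P(px)=P(x)$. Hence $P=\sum_jH_j\zeta^{rj}$, and the coefficients other than $H_1,\dots,H_g$ are constants.

We use the Poisson bracket $\{y_i,y_{i+1}\}=y_iy_{i+1}$, in which non-adjacent variables commute. Its Casimirs are the fixed products above, so it is nondegenerate on the torus. A flip multiplies $y_{i-1}$ and divides $y_{i+1}$ by the same function of $y_i$, so it preserves the bracket.

\begin{proposition}\label{prop:H}
The integrals $H_1,\dots,H_g$ have degree $r$ in $w_0$, are algebraically independent, and are in involution.
\end{proposition}

\begin{proof}
Take $i=-1$ in \eqref{trace}. By \eqref{pair} and \eqref{period}, the part of $P$ of highest degree in $w_0$ is a nonzero constant times $(\zeta X_0^+)^r\prod_{k=0}^{r-1}V^{[0]}(q^k\zeta)$. If $V^{[0]}=s\prod_{k=1}^{g-1}(1+\rho_k\zeta)$, this expression equals
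\[
(sX_0^+)^r\zeta^r\prod_{k=1}^{g-1}\big(1-(-\rho_k\zeta)^r\big).
\]
The $\rho_k$ are algebraically independent by Lemma \ref{open}(a) below, and neither they nor $s$ involve $w_0$. So the leading parts of the $H_j$ are algebraically independent, and therefore so are the $H_j$.

For involutivity we adapt the exchange argument of \cite{GK}. Expanding the trace gives
\[
P(x)=\sum_{I\subset\Z/rN\Z}\epsilon_I\prod_{i\in I}y_i\prod_{i\in\partial I}xa_i .
\]
Here $\partial I$ is the set of $1\leq i\leq rN$ for which exactly one of $i-1,i$ lies in $I$, and $\epsilon_I$ is $p^r$ if $0\in I$ and $1$ otherwise. First regard $y_1,\dots,y_{rN}$ as independent, with the same form of bracket on the longer cycle. Given $I$ and $J$, let $\chi_i=1$ on $I$ and $\chi_i=-1$ off $I$. To each maximal proper arc $[i,j]$ of the symmetric difference of $I$ and $J$ attach the signs $\eta=\chi_{i-1}\chi_i$ and $\eta'=\chi_j\chi_{j+1}$. The bracket of the two monomials is their product times $\frac12\sum(\eta'-\eta)$, while $|\partial J|-|\partial I|=\sum(\eta'+\eta)$. Now exchange $I$ and $J$ on all arcs with $\eta\neq\eta'$. This involution preserves $|\partial I|$, $|\partial J|$ and the product of the two terms, and it reverses the sign of the bracket. Thus all coefficients of $P$ commute.

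Shifting $I$ by $N$ multiplies its coefficient by $p^{|\partial I|}$, so the coefficients of $\zeta^{rj}$ are invariant under $y_i\mapsto y_{i+N}$. For such functions, the bracket of the restrictions to $y_{i+N}=y_i$ is $r$ times the restriction of the bracket, and so it vanishes.
\end{proof}

\section{Degree growth}\label{sec:degree}
For a rational function $F$ on a chain we put $D(F)=\sum_{i=1}^N\deg_{w_i}F$, and $D_n(F)$ is this number computed on $\mathcal S_n$. Integrals form a field, since $D$ is subadditive under sums, products and quotients. The calculation below is a higher dimensional form of the Weyl group action on the Picard lattice in \cite{Sakai}.

For a Laurent polynomial $G=\sum_kC_kw_i^k$, with the $C_k$ free of $w_i$, define
\[
\nu_i^\pm(G)=\min_k\big(\ord_{b_i^\pm}C_k\mp k\big).
\]
This valuation is the multiplicity along $Z_i^\pm=\{w_i^{\mp1}=0,\ b_i^\pm=0\}\subset(\mathbb P^1)^N$. Let $R_i$ be the ring of Laurent polynomials with $\nu_i^+\geq0$ and $\nu_i^-\geq0$. Equivalently, $R_i$ is generated by $X_i^+$ and $X_i^-$ over the Laurent polynomials in the variables other than $w_i$. Put $R=\bigcap_iR_i$.

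Write $F=G_1/G_2$ with coprime Laurent polynomials. By the value of a valuation on the pair $(G_1,G_2)$ we mean the smaller of its two values. The integers
\[
\mu_i=-\nu_i^+(G_1,G_2)-\nu_i^-(G_1,G_2),\qquad \Lambda=\mu_1+\dots+\mu_N
\]
are unchanged if the pair is multiplied by a monomial, so they depend only on $F$.

\begin{lemma}\label{reflect}
The flip at $i$ acts by
\[
D\mapsto D+2\mu_i,\qquad \mu_i\mapsto-\mu_i,\qquad \mu_{i\pm1}\mapsto\mu_{i\pm1}+\mu_i,
\]
and fixes the other $\mu_j$.
\end{lemma}

\begin{proof}
We have $w_i'=w_ib_i^+/(w_{i-1}w_{i+1}b_i^-)$, and $b_i^+,b_i^-$ are distinct primes. The old and new Laurent rings agree once these primes are inverted. The order of a function along $b_i^\pm=0$ in the new variables is $\nu_i^\pm$. So a coprime pair in the new variables is $(KG_1,KG_2)$, where
\[
K=(b_i^+)^{k_+}(b_i^-)^{k_-},\qquad k_\pm=-\nu_i^\pm(G_1,G_2).
\]
In the same way, the new $\nu_i^\pm$ is the order along $b_i^\mp=0$ in the old variables. Its value on the new pair is $k_\mp$, so the new $\mu_i$ is $-k_+-k_-=-\mu_i$.

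We claim that the valuations $\nu_j^\pm$ with $j\neq i$ are unchanged. For $j=i+1$, formula \eqref{flip} gives $a_iw_i'=a_{i+1}w_i$ at $w_{i+1}=\infty$, and $a_i/w_i'=a_{i+1}/w_i$ at $w_{i+1}=0$. Hence the flip is a local isomorphism at a general point of $Z_j^\pm$, and maps it to the corresponding locus of the new chain. The case $j=i-1$ is symmetric. For the remaining $j$, the equations of $Z_j^\pm$ are untouched, and $b_i^+b_i^-$ does not vanish identically on $Z_j^\pm$ because $N\geq5$. This proves the claim. The orders $o_j^\pm$ along the divisors $w_j^{\mp1}=0$ are likewise unchanged, for every $j$.

Now $\deg_{w_j}F=-o_j^+(G_1,G_2)-o_j^-(G_1,G_2)$. On either of $b_i^\pm$, the sum $o_j^++o_j^-$ equals $-1$ if $j=i\pm1$, and $0$ otherwise. The same holds for $\nu_j^++\nu_j^-$ with $j\neq i$. So multiplication by $K$ adds $\mu_i$ to $\deg_{w_{i\pm1}}F$ and to $\mu_{i\pm1}$, and changes nothing else.
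\end{proof}

\begin{proposition}\label{growth}
We have $D_n(F)=\Lambda N^2n^2/(s_1s_2)+O(n)$ with $\Lambda\geq0$. The function $F$ is an integral if and only if $\Lambda=0$, and in that case $G_1$ and $G_2$ can be chosen in $R$.
\end{proposition}

\begin{proof}
Attach numbers $h_i$ to the edges of the staircase so that $\mu_i=h_{i+1}-h_i$. Then $h_{i+N}=h_i+\Lambda$, and by Lemma \ref{reflect} a flip exchanges $h_i$ and $h_{i+1}$. Like the lattice parameters, these numbers thus belong to the columns and rows of the lattice. Column $l$ carries $\Lambda l/s_1+O(1)$, and row $m$ carries $\Lambda m/s_2+O(1)$. Each of the $N$ flips between $\mathcal S_n$ and $\mathcal S_{n+1}$ therefore raises $D$ by $2\Lambda n(1/s_1+1/s_2)+O(1)$. Summation gives the formula. As $D_n\geq0$ we have $\Lambda\geq0$, and an integral has $\Lambda=0$.

Suppose that $\Lambda=0$ and that the $\mu_i$ do not all vanish. Then some $\mu_i$ is negative. This forces $a_i^2\neq a_{i+1}^2$. Indeed, otherwise $b_i^+$ and $b_i^-$ differ by a unit, and by coprimality some coefficient $C_k$ of $G_1$ or $G_2$ is divisible by neither. That would give $\nu_i^\pm(G_1,G_2)\leq\mp k$, and so $\mu_i\geq0$.

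We may therefore flip the chain at $i$, whether or not $i$ is a corner of the staircase. This lowers $D$, keeps $\Lambda=0$, and leaves the $\mu_j$ not all zero. Repeating it indefinitely contradicts $D\geq0$. Hence all $\mu_i$ vanish, and $D_n(F)$ is constant. Multiplying the pair by $\prod_iw_i^{\nu_i^+(G_1,G_2)}$ makes every $\nu_i^\pm(G_1,G_2)$ zero, which puts $G_1$ and $G_2$ in $R$.
\end{proof}

\section{Open staircases}\label{sec:open}
In this section $w_0,\dots,w_n$ are independent variables, $a_1,\dots,a_n$ are any nonzero numbers, and $R_1,\dots,R_{n-1}$ are defined as before. We abbreviate $E_n=E_{0,n}$ and $U_n=U_{0,n}$. The polynomial $E_n+xU_n$ in $x$ has constant term $1$. Its coefficient of $x^n$ is $a_1\cdots a_nw_0w_n$ for odd $n$, and $a_1\cdots a_nw_0/w_n$ for even $n$. Let $c_1,\dots,c_{n-1}$ be the coefficients of $x,\dots,x^{n-1}$, and put
\[
\B_n=\C[w_0^{\pm1},w_n^{\pm1},c_1,\dots,c_{n-1}].
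\]
By \eqref{pair}, $\B_n\subset R_1\cap\dots\cap R_{n-1}$. The next lemma is a converse, similar in spirit to the equality of upper and lower bounds for acyclic cluster algebras \cite{BFZ}.

\begin{lemma}\label{open}
\textup{(a)} The functions $w_0,w_n,c_1,\dots,c_{n-1}$ generate the field $\C(w_0,\dots,w_n)$, and so are algebraically independent.

\textup{(b)} If $n\geq2$ and $\Gamma\in R_1\cap\dots\cap R_{n-1}$ has no negative powers of $w_1$, then $\Gamma\in\B_n$.

\textup{(c)} If in addition $\Gamma$ has no negative powers of $w_{n-1}$, then $\Gamma$ is a polynomial in the coefficients of $U_n$ over $\C[w_0^{\pm1},w_n^{\pm1}]$.
\end{lemma}

\begin{proof}
(a) We use induction, the case $n=1$ being trivial. Note that (a) implies that neither $E_n$ nor $U_n$ has a root in $\C$. With $z=w_{n-1}w_n$ we have
\[
E_n=E_{n-1}+\zeta a_nU_{n-1}/z,\qquad U_n=U_{n-1}+a_nzE_{n-1}.
\]
Let $Y$ and $Y'$ be the values of $E_n$ and $U_n$ at $\zeta=a_n^{-2}$. They are nonzero, and $Y'=a_nzY$. This recovers $z$, after which multiplication by $L_n^{-1}$ recovers $E_{n-1}$ and $U_{n-1}$. Thus
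\begin{equation}\label{incl}
\B_{n-1}[w_n^{\pm1}]\subset\B_n[1/(YY')],
\end{equation}
and (a) follows.

(b) For $n=2$ we have $c_1=X_1^+$, and the claim is the definition of $R_1$. Let $n\geq3$. By induction, applied to the coefficient of each power of $w_n$, $\Gamma$ lies in the left side of \eqref{incl}. The ring $\B_n$ is factorial, and $Y'$ and $Y$ are irreducible, being linear in $c_1$ and $c_2$ respectively with constant leading coefficients. We must exclude them from the denominator of $\Gamma$.

The residue field of $\nu_{n-1}^-$ is $\C(w_0,\dots,w_{n-2},t)$, where $t$ is the residue of $X_{n-1}^-$. In this field $X_{n-1}^+=0$ and $w_n=-a_nw_{n-2}/a_{n-1}$, so \eqref{pair} gives
\[
E_n=(1-a_{n-1}^2\zeta)E_{n-2}+\zeta tU_{n-2},\qquad U_n=(1-a_n^2\zeta)U_{n-2}.
\]
In particular $Y'$ has residue zero. From these residues we recover $U_{n-2}$, then $t$ by setting $\zeta=a_{n-1}^{-2}$, and then $E_{n-2}$. By (a), the image of $\B_n$ generates the residue field, which has transcendence degree $n$. The prime ideal $\{\nu_{n-1}^->0\}$ of $\B_n$ therefore has height one, and so equals $(Y')$. Since $\nu_{n-1}^-(\Gamma)\geq0$, the factor $Y'$ does not occur in the denominator.

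For $\nu_{n-1}^+$, with $t$ the residue of $X_{n-1}^+$, we find $w_n=-a_{n-1}w_{n-2}/a_n$ and
\[
E_n=(1-a_n^2\zeta)E_{n-2},\qquad U_n=tE_{n-2}+(1-a_{n-1}^2\zeta)U_{n-2}.
\]
The same argument excludes $Y$.

(c) Work over an algebraic closure of the field generated by $w_0$, $w_n$ and the coefficients of $U_n$. By (a), $U_n$ has $k=\lfloor(n-1)/2\rfloor$ distinct roots $\zeta_j$, none of them in $\C$, and $E_n$ has $k$ free coefficients. So (b) says that $\Gamma$ is a polynomial in the independent quantities $E_n(\zeta_j)$. Reversing the order of the vertices fixes $U_n$ and exchanges $E_n$ with $\tilde E_{0,n}$, so $\Gamma$ is also a polynomial in the $\tilde E_{0,n}(\zeta_j)$. Taking the determinant of $M_{0,n}$ gives
\[
E_n(\zeta_j)\tilde E_{0,n}(\zeta_j)=\prod_{i=1}^n(1-a_i^2\zeta_j)\neq0 .
\]
Hence $\Gamma$ is a polynomial both in the $E_n(\zeta_j)$ and in their inverses, and so does not depend on them.
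\end{proof}

The inversion $w\mapsto1/w$ exchanges $X^+$ with $X^-$ and $U$ with $V$. So (c) also holds with ``positive'' in place of ``negative'' and $V$ in place of $U$. For $j-i\geq3$, formula \eqref{pair} gives
\begin{equation}\label{limits}
\begin{aligned}
V_{i,j}\big|_{w_{i+1}=\infty}&=(1+\zeta a_{i+1}a_{i+2}w_{i+2}/w_i)\,V_{i+2,j},\\
V_{i,j}\big|_{w_{j-1}=\infty}&=(1+\zeta a_{j-1}a_jw_{j-2}/w_j)\,V_{i,j-2},
\end{aligned}
\end{equation}
and inversion gives formulas for $U_{i,j}$ at $w_{i+1}=0$ and at $w_{j-1}=0$. By (a), each right side is again a generic polynomial of degree $\lfloor(j-i-1)/2\rfloor$ over $\C(w_i,w_j)$, subject only to the prescribed leading coefficient when $j-i$ is odd. Consequently:
\begin{itemize}
\item[$(*)$] none of these four limits annihilates a nonzero function that is a polynomial in the coefficients of $V_{i,j}$, respectively $U_{i,j}$, with coefficients free of $w_{i+1},\dots,w_{j-1}$.
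\end{itemize}
We will also need the limits at the ends,
\begin{equation}\label{ends}
V_{i,j}\big|_{w_i=\infty}=V_{i+1,j},\qquad V_{i,j}\big|_{w_j=\infty}=V_{i,j-1}.
\end{equation}

\section{Periodic staircases}\label{sec:periodic}
We return to a chain with $N\geq5$, so that $g\geq2$. The rescalings of \S\ref{sec:chain} grade $R$ by weights $\omega$. For even $N$, let $\omega_i$ be the degree of homogeneity in the variables $w_j$ with $j\equiv i\bmod2$. For odd $N$, let every $\omega_i$ be half the total degree. We write $R_\omega$ for the weight space, and put $t_i=(\omega_{i+1}-\omega_i)/2$.

Fix a nonzero $G\in R_\omega$. Let $e_i$ be the highest power of $w_i$ in $G$, and let $G^{[i]}$ be the sum of the terms containing that power. We shall carry $G^{[i]}$ once around the staircase and compare the result with its starting value.

For $j-i\in\{2,4,\dots,2g\}$, let $d(i,j)$ be the highest total degree of $G$ in $w_{i+1},w_{i+3},\dots,w_{j-1}$, and let $G_{i,j}$ be the part of $G$ of that degree. Thus $G^{[i]}=G_{i-1,i+1}$. If $k\not\equiv i,j\bmod N$, then $X_k^\pm$ are homogeneous for this grading, so $G_{i,j}\in R_k$.

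\begin{lemma}\label{max}
For all such $i,j$ we have $d(i,j)=e_{i+1}\geq0$, and $e_{i+2}=e_i$. If $j-i\geq4$, then $G_{i,j}$ is a form of degree $e_{i+1}$ in the coefficients of $U_{i,j}$, over the Laurent polynomials in $w_j,\dots,w_{i+N}$.
\end{lemma}

\begin{proof}
Fix the parity of $i$, let $e$ be the maximum of the $d(i,j)$, and take a pair with $d(i,j)=e$.

Suppose that $j-i\geq4$. Since $d(i+2,j)\leq e$ and $d(i,j-2)\leq e$, the polynomial $G_{i,j}$ has no negative powers of $w_{i+1}$ or $w_{j-1}$. By Lemma \ref{open}(c) it is a polynomial in the coefficients of $U_{i,j}$. These have degree one in the grading, so $G_{i,j}$ is a form of degree $e$, and $e\geq0$. By $(*)$ it has a monomial free of $w_{i+1}$ and a monomial free of $w_{j-1}$. Hence $d(i+2,j)=d(i,j-2)=e$.

Suppose that $j-i\leq2g-2$. Since $d(i,j+2)\leq e$ and $d(i-2,j)\leq e$, the polynomial $G_{i,j}$ has no positive powers of $w_{j+1}$ or $w_{i+N-1}$. So it is a polynomial in the coefficients of $V_{j,i+N}$. Here $i+N-j\geq3$, and $(*)$ gives $d(i,j+2)=d(i-2,j)=e$.

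As $g\geq2$, these moves connect all pairs of the given parity, so every such pair attains the maximum.
\end{proof}

In what follows, $f(V)$ denotes a function of the $g$ coefficients of a polynomial $V$ of degree $g-1$ in $\zeta$, and $v$ denotes the leading coefficient.

\begin{lemma}\label{shape}
There are homogeneous functions $f_i$ of degree $e_i-\omega_i$ such that
\begin{equation}\label{top}
G^{[i]}=(X_i^+)^{e_i}(w_{i+1}w_{i+N-1})^{t_i}f_i(V^{[i]}).
\end{equation}
They are polynomials, apart from possible negative powers of $v$ when $N$ is odd. For generic $\rho$ and generic $V'$ of degree $g-2$,
\begin{equation}\label{transport}
(a_2a_3)^{t_0}f_0\big((1+\rho\zeta)V'\big)=(a_0a_1)^{t_0}f_2\big((1+q\rho\zeta)V'\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $G\in R_i$ and $e_i\geq0$, the quotient $G^{[i]}/(X_i^+)^{e_i}$ is a Laurent polynomial in $w_{i+1},\dots,w_{i+N-1}$. It lies in $R_k$ for $i+1<k<i+N-1$, because $b_i^+$ is free of $w_k$ and prime to $b_k^\pm$. By Lemma \ref{max} it has no positive powers of $w_{i+2}$ or $w_{i+N-2}$. Lemma \ref{open}(c) therefore gives
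\[
G^{[i]}=(X_i^+)^{e_i}\sum_{j,k}w_{i+1}^jw_{i+N-1}^k\,f_i^{jk}(V^{[i]}).
\]
For odd $N$, the leading coefficient of $V^{[i]}$ is a constant over $w_{i+1}w_{i+N-1}$. In that case we keep only $k=0$ and allow negative powers of $v$. The expression is then unique for either parity of $N$.

Let $e=e_0=e_2$. By Lemma \ref{max}, $G_{-1,3}=\Phi(U_{-1,3})$, where $\Phi$ is a form of degree $e$ whose coefficients involve only $w_3,\dots,w_{N-1}$. From \eqref{pair},
\[
U_{-1,3}=X_0^+(1+\zeta a_2a_3w_3/w_1)+X_2^+(1+\zeta a_0a_1w_{-1}/w_1).
\]
We compute in two ways the parts of $G$ of bidegrees $(e,0)$ and $(0,e)$ in $(w_0,w_2)$:
\begin{align*}
G^{[0]}\big|_{w_2=\infty}&=(X_0^+)^e\,\Phi(1+\zeta a_2a_3w_3/w_1),\\
G^{[2]}\big|_{w_0=\infty}&=(X_2^+)^e\,\Phi(1+\zeta a_0a_1w_{-1}/w_1).
\end{align*}
In each line, eliminate $w_1$ so that the argument of $\Phi$ becomes $1+\rho\zeta$. In the second line this means $w_{N+1}=a_0a_1w_{N-1}/\rho$. Evaluate the left sides by \eqref{limits}, using $a_Na_{N+1}=qa_0a_1$, and put $V'=V_{3,N-1}$. We obtain two expressions for $\Phi(1+\rho\zeta)$. By Lemma \ref{open}(a) we may compare their coefficients of $w_3^jw_{N-1}^k$, which gives
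\begin{equation}\label{jk}
(a_2a_3/\rho)^jf_0^{jk}\big((1+\rho\zeta)V'\big)=(a_0a_1/\rho)^kf_2^{jk}\big((1+q\rho\zeta)V'\big).
\end{equation}

The order of $f((1+\rho\zeta)V')$ at $\rho=0$ is $\ord_vf$. So \eqref{jk} and its translates show that $\ord_vf_{i+2}^{jk}=\ord_vf_i^{jk}+k-j$ whenever $f_i^{jk}\neq0$. On the other hand, $G^{[i+N]}=G^{[i]}$ and \eqref{period} show that $\ord_vf_{i+N}^{jk}=\ord_vf_i^{jk}$. Hence only terms with $j=k$ occur. For odd $N$ this leaves $j=k=0$. For even $N$, the function $X_i^+$ has weight $(1,1)$ and the coefficients of $V^{[i]}$ have weight $(-1,-1)$, so homogeneity leaves $j=k=t_i$. In both cases homogeneity gives $\deg f_i=e_i-\omega_i$, and \eqref{jk} becomes \eqref{transport}.
\end{proof}

There is a second route from $f_0$ to $f_2$, through $f_1$, and along it no factor $q$ appears.

\begin{lemma}\label{step}
If $N$ is odd, all the $f_i$ are the same polynomial. If $N$ is even, $f_{i+2}/f_i$ is a nonzero constant that depends on $G$ only through $\omega$.
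\end{lemma}

\begin{proof}
Let $N$ be even, and put $t=t_0=-t_1$. By \eqref{top} and \eqref{ends}, the leading part of $G^{[0]}$ in $w_1$ and the leading part of $G^{[1]}$ in $w_0$ are
\[
(a_1w_0w_1)^{e_0}(w_1w_{N-1})^tf_0(V_{2,N-1}),\qquad (a_1w_0w_1)^{e_1}(w_2w_N)^{-t}f_1(V_{2,N-1}).
\]
Both are nonzero, since the $g$ coefficients of $V_{2,N-1}$ are algebraically independent. The first gives $e_1\geq e_0+t$, and the second gives $e_0\geq e_1-t$. So equality holds, and both expressions are the part of $G$ of bidegree $(e_0,e_1)$ in $(w_0,w_1)$. The leading coefficient of $V_{2,N-1}$ is $a_3\cdots a_{N-1}/(w_2w_{N-1})$, so
\[
f_0=\Big(\frac{a_1v}{\lambda_0a_3\cdots a_{N-1}}\Big)^tf_1 .
\]
The same relation with all indices raised by one has exponent $-t$. The powers of $v$ thus cancel between $f_0$ and $f_2$, and similarly for every $i$.

Let $N$ be odd. All the $e_i$ have a common value $e$. Lemmas \ref{max} and \ref{shape} also apply to $G$ as a function on the chain $1/w_i$, where it has weight $-\omega$. Let $\bar e$ be the common value of the degrees there. By Lemma \ref{max}, the lowest total degree of $G$ in $w_2,w_4,\dots,w_{N-1}$ is $-\bar e$, and the part of that degree has the form
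\[
\bar G=\sum_{j+k=2\omega_0+2\bar e}w_0^jw_1^k\,\phi_{jk}(V_{1,N})
\]
with polynomials $\phi_{jk}$. In this grading, the lowest parts of $G^{[0]}$ and $G^{[1]}$ are
\begin{equation}\label{low}
(a_1w_0w_1)^ef_0(V_{1,N-1}),\qquad (a_1w_0w_1)^ef_1(V_{2,N}),
\end{equation}
and both have degree $\omega_0-e$. Hence $\bar e\geq e-\omega_0$. Exchanging the roles of the two chains gives $e\geq\bar e+\omega_0$. So $\bar e=e-\omega_0$, and $j+k=2e$ in $\bar G$.

Now let $w_0\to\infty$ or $w_1\to\infty$. By \eqref{ends}, $V_{1,N}$ tends to $V_{1,N-1}$ or $V_{2,N}$, each of which has algebraically independent coefficients. Every term of $\bar G$ must therefore have $j\leq e$ and $k\leq e$. Thus $\bar G=(a_1w_0w_1)^e\phi(V_{1,N})$ for a polynomial $\phi$. Its parts of degree $e$ in $w_0$ and in $w_1$ are the two expressions \eqref{low}, so $f_0=\phi=f_1$. The same holds for any two consecutive indices.
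\end{proof}

\begin{proposition}\label{bound}
If $q$ is not a root of unity, then $\dim R_\omega\leq1$ for every $\omega$. If $q$ has order $r$, then for all $n\geq0$
\begin{equation}\label{count}
\dim\{G\in R_\omega:\ e_0-\omega_0<r(n+1)\}\leq\binom{n+g}{g}.
\end{equation}
\end{proposition}

\begin{proof}
From $G^{[N]}=G^{[0]}$ and \eqref{period} we get
\[
f_0\big(V(\zeta)\big)=\tau^{\omega_0}\lambda_1^{2t_0}f_N\big(qV(q\zeta)\big).
\]
Combine this and \eqref{transport} with Lemma \ref{step}. We find nonzero constants $\kappa_1,\kappa_2$, depending only on $\omega$ and the chain, such that
\[
f_0\big((1+q\rho\zeta)V'\big)=\kappa_1f_0\big((1+\rho\zeta)V'\big),\qquad f_0\big(qV(q\zeta)\big)=\kappa_2f_0\big(V(\zeta)\big).
\]
Put $V=s\prod_{k=1}^{g-1}(1+\rho_k\zeta)$ and $e'=e_0-\omega_0$. Then $f_0=s^{e'}\varphi(\rho_1,\dots,\rho_{g-1})$, where $e'\geq0$ and $\varphi$ is a symmetric polynomial of degree at most $e'$ in each variable. Every monomial $\prod_k\rho_k^{d_k}$ of $\varphi$ satisfies
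\begin{equation}\label{resonance}
q^{d_1}=\dots=q^{d_{g-1}}=\kappa_1,\qquad q^{e'}=\kappa_2\kappa_1^{1-g}.
\end{equation}

If $q$ is not a root of unity, \eqref{resonance} determines $e'$ and all the $d_k$. All nonzero elements of $R_\omega$ then have the same $e_0$ and proportional leading parts $G^{[0]}$, which forces $\dim R_\omega\leq1$.

If $q$ has order $r$, \eqref{resonance} determines $e'$ and the $d_k$ modulo $r$. Each range $rj\leq e'<r(j+1)$ then contains at most one admissible $e'$, and for it each $d_k$ takes at most $j+1$ values. As $\varphi$ is symmetric, the possible leading parts span a space of dimension at most $\binom{j+g-1}{g-1}$. Summing over $0\leq j\leq n$ gives \eqref{count}.
\end{proof}

\section{Integrals of the general $(s_1,s_2)$-reduction}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{main}]
Part (iii) is contained in Proposition \ref{growth}. Let $F\neq0$ be an integral of the reduced system. By the same proposition, $F=G_1/G_2$ with coprime $G_1,G_2\in R$. Since $F$ is invariant under rescalings, each rescaling multiplies $G_1$ and $G_2$ by a common unit. This unit is a constant, because a rescaling does not change which monomials occur. So $G_1$ and $G_2$ lie in the same $R_\omega$.

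If $q$ is not a root of unity, Proposition \ref{bound} shows that $F$ is constant. This is (ii).

Let $q$ have order $r$. By \eqref{pair} and \eqref{trace}, the $H_j$ lie in $R$ and have weight zero. Choose $n_0$ such that $G_1$ and $G_2$ belong to the space in \eqref{count} for $n=n_0$. By Proposition \ref{prop:H}, for $n\geq n_0$ that space contains the products of $G_1$ and of $G_2$ with all monomials of degree at most $n-n_0$ in $H_1,\dots,H_g$. For large $n$,
\[
2\binom{n-n_0+g}{g}>\binom{n+g}{g},
\]
so these products are linearly dependent. Thus $A(H)G_1=B(H)G_2$ for polynomials $A,B$ that are not both zero. Since the $H_j$ are algebraically independent, $A(H)\neq0$, and $F=B(H)/A(H)$. Together with Proposition \ref{prop:H}, this proves (i).
\end{proof}

The hypothesis $N\geq5$ cannot be weakened to $N\geq4$. Take the autonomous $(2,2)$-reduction of \eqref{mKdV} with $\lambda=-1$ and $\alpha^2=-\beta^2$, on the staircase with alternating steps. Here $y_{i+2}=-1/y_i$, and a flip multiplies $w_i$ by $\theta(y_i)$, where $\theta(y)=(\alpha+\beta y)/(\beta+\alpha y)$. One has $\theta(-1/y)=-\theta(y)$. So the evolution only changes the signs of the $y_i$, and every function of $y$ is an integral.

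In the unreduced variables there may be further integrals. For instance, $\sum_{i=1}^Na_iw_{i-1}w_i$ is one whenever $\tau=1$. Their number does not grow with $N$, and this remains true for equations higher in the ABS list.

\begin{corollary}
Let $N\geq5$, and consider $H3$, $Q1$ or $Q2$ with the twist in Table \ref{table}, where $c$ is not a root of unity. Suppose that the lattice parameters are nonzero, with $\alpha_l^2\neq\beta_m^2$ for $H3$ and $\alpha_l\neq\beta_m$ for $Q1$ and $Q2$. Then the $N$-dimensional reduction has at most three algebraically independent integrals, and at most one if $N$ is odd.
\end{corollary}

\begin{proof}
On a chain, every integral lies in the field of fractions of $R$, by Proposition \ref{growth}. If $q$ is not a root of unity, Proposition \ref{bound} shows that the transcendence degree of this field is at most the rank $N-2g$ of the lattice of weights. This settles $H3_{\delta=0}$, which becomes \eqref{mKdV} when $w_{l,m}$ is multiplied by $(\sqrt{-1})^{l+m}$.

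Next take \eqref{SKdV} with $T(u)=\tau u$, $\tau\neq1$, and $q$ not a root of unity. The $u_i$ are linear combinations of the differences \eqref{miura}. For odd $N$ we get at most one integral, as before. For even $N$ we get at most two on a general level set of $y_1y_3\cdots y_{N-1}$, and so at most three in all.

In the remaining cases, first translate $w$ so that $d=0$ for $Q1$. The homogeneous part of highest degree of each flip is then the flip of $H3_{\delta=0}$ (for $H3$) or of \eqref{SKdV} (for $Q1$ and $Q2$), which is birational. So taking highest homogeneous parts commutes with the change of staircase. It does not raise degrees, and hence it takes integrals to integrals. Ziglin's lemma \cite{Ziglin}, applied in the variables $1/w_i$, states that for $k$ algebraically independent rational functions there are $k$ polynomials in them whose highest homogeneous parts are algebraically independent. The bounds follow.
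\end{proof}

\section{Conclusions}
The twist matrix of \cite{OKHQ} always exists, and in the gauge supplied by consistency around the cube it is the matrix of the twist itself. For the lattice modified and Schwarzian Korteweg-de Vries equations with $s_1+s_2\geq5$, the Lax representation gives the whole field of rational integrals of the reduced system. In particular, these systems are Liouville integrable with rational integrals exactly when $q$ is a root of unity. The obstruction for other $q$ is that the two routes from $f_0$ to $f_2$ in \S\ref{sec:periodic} differ by $\rho\mapsto q\rho$.

We have not determined the integrals for $H1$, $H2$, $Q3$ and $Q4$, or for the twist $w\mapsto\lambda/w$ of \eqref{mKdV}. For these, only Proposition \ref{prop:twist} is established here.

\end{document}
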